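\documentclass{amsart}
\usepackage{amssymb}

\def\Dfn#1{{\sf #1}}
\def\Cat{{\rm Cat}}
\def\supp{{\rm supp}}
\def\NN{{\rm NN}}
\def\NC{{\rm NC}}
\def\Krew{{\sf Krew}}
\def\Pan{{\sf Pan}}
\def\id{\mathbf{1}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title[The bijection between $\NN$ and $\NC$ by counting arcs]
{The bijection between nonnesting and noncrossing partitions by counting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2011, D.~Armstrong, C.~Stump and H.~Thomas showed that a unique bijection
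from nonnesting to noncrossing partitions turns the Panyushev complement into
the Kreweras complement and obeys a parabolic recursion. We reduce their
theorem, uniformly, to the solvability of one equation in the Weyl group. In
types $A$ and $D$ we solve this equation by counting the arcs of a matching
that lie in an interval, and folding gives types $B$, $C$ and $G_2$. The
result is a short, complete proof for all the infinite families. We do not
remove the computer from types $E_6$, $E_7$, $E_8$ and $F_4$. These are reduced
to one finite check in $E_8$, for whose outcome we rely on the original paper.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the theorem, and then say how much of it is reproved here.

\subsection{Panyushev complementation}
Let $W$ be a finite Weyl group, possibly reducible, with simple reflections
$S$, simple roots $\Delta$ and positive roots $\Phi^+$. In the \Dfn{root poset}
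$\Phi^+$, one root covers another when their difference is a simple root. The
antichains of this poset form the set $\NN(W)$ of \Dfn{nonnesting partitions}.
An antichain $I$ generates an order ideal $\langle I\rangle$, and its
\Dfn{support} $\supp(I)\subseteq S$ records the simple roots in that ideal. For
$J\subseteq S$, we identify $\NN(W_J)$ with the set of antichains whose support
lies in $J$.

\begin{definition}[\cite{Pan}]
The \Dfn{Panyushev complement} $\Pan(I)$ is the set of minimal elements of
$\Phi^+\setminus\langle I\rangle$.
\end{definition}

This map permutes $\NN(W)$. We write $\Pan_J$ for the corresponding permutation
of $\NN(W_J)$.

\subsection{Kreweras complementation}
Fix a partition $S=L\sqcup R$ into two sets of pairwise commuting reflections.
For $J\subseteq S$, let $c_J$ be the product of the elements of $J$, with those
in $L$ written first, and put $c=c_S=c_Lc_R$. Let $\ell_T$ be reflection
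length, and write $u\leq w$ if $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$. The
\Dfn{noncrossing partitions} are the elements of
$\NC(W)=\{w\in W:w\leq c\}$.

\begin{definition}
The \Dfn{Kreweras complement} is the permutation $\Krew(w)=cw^{-1}$ of $\NC(W)$.
\end{definition}

Its square is conjugation by $c$. We define $\NC(W_J)$ and $\Krew_J$ using $c_J$.

\subsection{The two complementations and one equation}

\begin{maintheorem}[Armstrong, Stump and Thomas \cite{AST}]
There is a unique family of bijections $\alpha_J:\NN(W_J)\to\NC(W_J)$, for
$J\subseteq S$, such that
\begin{itemize}
\item $\alpha_J(\Delta_{L\cap J})=\id$, \hfill{\em (initial condition)}
\item $\alpha_J\circ\Pan_J=\Krew_J\circ\alpha_J$, \hfill{\em (equivariance)}
\item $\alpha_J(I)=c_{(L\cap J)\setminus K}\,\alpha_K(I)$ for $K=\supp(I)$.
\hfill{\em (parabolic recursion)}
\end{itemize}
\end{maintheorem}

The recursion says precisely that $v(I)=c_{L\cap J}\,\alpha_J(I)$ is the same
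for all $J\supseteq\supp(I)$. We work with $v$ in place of the $\alpha_J$.

\begin{definition}
A \Dfn{solution} for $W$ is a map $v$ from $\NN(W)$ to some group containing
$W$, such that $v(\emptyset)=\id$ and
\begin{equation}\label{eq:star}
v(\Pan_J(I))=c_{R\cap J}\,v(I)^{-1}\,c_{L\cap J}
\qquad\text{for all $J\subseteq S$ and $I\in\NN(W_J)$.}\tag{$*$}
\end{equation}
\end{definition}

A solution is not required to be injective, and its definition does not mention
noncrossing partitions. We prove the following, without a computer and without
using any result of \cite{AST}.

\begin{theorem}\label{th:ours}\leavevmode
\begin{itemize}
\item[(i)] The Main Theorem holds for $W$ if and only if $W$ has a solution.
\item[(ii)] If every component of $W$ has type $A$, $B$, $C$, $D$ or $G_2$,
then $W$ has a solution.
\item[(iii)] If $E_8$ has a solution, then so does every finite Weyl group.
\end{itemize}
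\end{theorem}

\begin{remark}
This falls short of an independent proof of the whole Main Theorem. The
hypothesis of (iii) is a finite statement about $25080$ antichains, and
{\bf we have no proof of it by hand}. That it holds is the outcome of the
computer verification reported in \cite[Section~5]{AST}. Types $E_6$, $E_7$,
$E_8$ and $F_4$ depend on that computation. Nothing else in this paper does.
\end{remark}

The closest earlier work is \cite{AST} itself, from which we take the plan of
passing through matchings under rotation. In type $A$ this model goes back to
D.~White (see \cite{PPR}), and in type $D$ it is a form of the model of
C.A.~Athanasiadis and V.~Reiner \cite{AR}. In \cite{AST} the matching is built
from the antichain by an algorithm. In type $D$ this involves unfolding the
antichain, repairing it, and then cutting and reattaching edges. We go in the
opposite direction, where there is a closed formula: a root belongs to the
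ideal when a certain interval contains few enough arcs. Equivariance in both
types then comes from one inclusion--exclusion identity, and the recursion
amounts to deleting an interval. Part (i) makes it unnecessary to identify the
matchings with noncrossing partitions. It also gives uniqueness, which in
\cite{AST} is checked type by type.

There are other treatments of type $A$ and its folding. J.~Striker and
N.~Williams \cite{SW} obtain an equivariant bijection by conjugating in the
toggle group, and B.~Adenbaum and S.~Elizalde \cite{AE} identify the map of
\cite{AST} with the Robinson--Schensted--Knuth correspondence on $321$-avoiding
permutations. Our array of arc counts is, in type $A$, essentially the growth
diagram \cite{Fom} for promotion of a two-row tableau. The idea that the
supports along an orbit determine a bijection appears in the work of
B.~Dequ\^ene et al.\ \cite{DFISTW}. C.~Defant and S.~Hopkins \cite{DH} have
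previously drawn case-free consequences from the three properties in the Main
Theorem.

\subsection{Outline}
Apart from the standard description of folding, recalled in
Section~\ref{sec:fold}, we use three known facts.
\begin{itemize}
\item[(F1)] $|\NN(W)|=|\NC(W)|=\Cat(W)$; see \cite{CP} and \cite{Bes}, or
\cite{GLTW} for a uniform count of $\NC(W)$. Here
$\Cat(A_{n-1})=\frac1{n+1}\binom{2n}{n}$,
$\Cat(D_{m+1})=\frac{3m+1}{m+1}\binom{2m}{m}$ and $\Cat(E_8)=25080$.
\item[(F2)] Every reflection has the form $c^ksc^{-k}$ with $s\in S$ and
$k\in\Z$ \cite{Ste}.
\item[(F3)] $\NC(W_K)=\{w\in W:w\leq c_K\}$ for all $K\subseteq S$
\cite{Arm,Bes}.
\end{itemize}

In {\bf Section 2}, we attach a signed permutation to each matching of type $A$
or $D$, and find the effect of rotation on it.

In {\bf Section 3}, we attach an order ideal to each matching, and show that
rotation becomes the Panyushev complement.

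In {\bf Section 4}, we restrict both constructions to parabolic subgroups.

In {\bf Section 5}, we prove Theorem~\ref{th:ours} and describe the check that
remains in $E_8$.

\section{The Kreweras complement as a rotation}\label{sec:krew}

In types $A$ and $D$, each simple reflection will have an integer \Dfn{index},
and adjacent nodes will have consecutive indices. Color the integers
alternately $L$ and $R$, so that each simple reflection has the color of its
index. For $p\in\Z$, let $\kappa_p$ be $c_L$ or $c_R$, according to the color
of $p$.

\subsection{Type $A$}
In type $A_{n-1}$, $n\geq1$, the simple root $e_k-e_{k+1}$ has index $k$. A
\Dfn{configuration} $M$ is a noncrossing perfect matching of the points
$\Z/2n\Z$, placed in order on a circle. Its \Dfn{rotation} $M'$ is obtained by
adding $1$ to every point. Label the points by the vectors
$$\eps(p)=\eps(1-p)=e_p\qquad(1\leq p\leq n).$$
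Then
\begin{equation}\label{eq:step}
\kappa_p\,\eps(p)=\eps(p+1)\qquad\text{for all }p.
\end{equation}
Indeed, if $p=\pm k$ with $0<k<n$, the two labels are $e_k$ and $e_{k+1}$, and
$\kappa_p$ exchanges them. If $p=0$ or $p=n$, the two labels are equal and
$\kappa_p$ fixes them.

Each $e_k$ labels one point of each color, and each arc joins points of
opposite colors. So we may define a permutation $v_M$ by
\begin{equation}\label{eq:v}
v_M\,\eps(p)=\eps(q)\qquad
\text{for each arc $\{p,q\}$ with $p$ of color $R$.}
\end{equation}

\begin{proposition}\label{pr:KA}
In type $A$, we have $v_{M'}=c_R\,v_M^{-1}c_L$.
\end{proposition}

\begin{proof}
Let $p,q$ be as in \eqref{eq:v}. Then $\{q+1,p+1\}$ is an arc of $M'$, and
$q+1$ has color $R$. By \eqref{eq:step},
\[
v_{M'}c_L\,\eps(q)=v_{M'}\,\eps(q+1)=\eps(p+1)=c_R\,\eps(p)
=c_Rv_M^{-1}\eps(q).\qedhere
\]
\end{proof}

\subsection{Type $D$}
In type $D_{m+1}$, $m\geq1$, we use an orthonormal basis $e_1,\ldots,e_m,z$.
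The simple roots are $e_k-e_{k+1}$, of index $k<m$, and the two roots
$e_m\pm z$, both of index $m$. (Type $D_2$ is needed only as a parabolic
subsystem, where its two nodes do have the same color.)

Take a sequence of opening and closing brackets, indexed by $\Z$ and of period
$2m$, with either $m$ or $m-1$ closers in each period. Join matching brackets
by arcs. In the first case every point is matched, and we call the sequence
\Dfn{balanced}. In the second case two openers in each period are unmatched,
and we call them \Dfn{free}. No free point lies under an arc, so the free
points alternate in color. The ends of an arc are less than $2m$ apart, since
the arc does not cross its translate.

A \Dfn{configuration} $M$ is either a balanced sequence, or an unbalanced
sequence together with a sign $\sigma=\pm$. The number of configurations is
\begin{equation}\label{eq:count}
\binom{2m}{m}+2\binom{2m}{m-1}=\Cat(D_{m+1}).
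\end{equation}
The \Dfn{rotation} $M'$ is obtained by adding $1$ to every point and, in the
unbalanced case, putting
$$\sigma'=\begin{cases}
\phantom{-}\sigma&\text{if $m$ is a closer of $M$,}\\
-\sigma&\text{otherwise.}\end{cases}$$

Label the points by $\eps(p)=\eps(1-p)=e_p$ for $1\leq p\leq m$, and
$\eps(p+2m)=-\eps(p)$. The product of the two simple reflections of index $m$
negates $e_m$ and $z$. Hence \eqref{eq:step} still holds, and
\begin{equation}\label{eq:z}
\kappa_{p+1}\,z=(-1)^{m-p}z.
\end{equation}

If $M$ is balanced, let $v_M$ be the unique element of $W$ satisfying
\eqref{eq:v}. If $M$ is unbalanced, let $h:\Z\to\Z$ be a height function, with
$h(p)-h(p-1)$ equal to $1$ at an opener and to $-1$ at a closer. Give each free
point $p$ the second label
$$\zeta(p)=(-1)^{\lfloor (h(m)-h(p))/2\rfloor}\,\sigma z.$$
Since $h(p+2m)=h(p)+2$, we have $\zeta(p+2m)=-\zeta(p)$. Let $v_M$ be the
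signed permutation which satisfies \eqref{eq:v} and
$$v_M\,\eps(p)=\zeta(p),\qquad v_M\,\zeta(q)=\eps(q)$$
for free points $p$ of color $R$ and $q$ of color $L$.

\begin{proposition}\label{pr:KD}
In type $D$, we have $v_{M'}=c_R\,v_M^{-1}c_L$.
\end{proposition}

\begin{proof}
As in type $A$, the maps $v_{M'}c_L$ and $c_Rv_M^{-1}$ agree on $\eps(q)$ for
each matched point $q$ of color $L$. This settles the balanced case, because an
element of $W$ is determined by its values on $e_1,\ldots,e_m$.

In the unbalanced case, let $p$ be any free point and put $d=h(m)-h(p)$, so
that $d\equiv m-p\pmod 2$. Rotation replaces $(d,\sigma)$ by $(d+1,\sigma)$ if
$m$ is a closer, and by $(d-1,-\sigma)$ otherwise. Either way,
$(-1)^{\lfloor d/2\rfloor}\sigma$ is multiplied by $(-1)^d$. By \eqref{eq:z},
the second labels of $M'$ are therefore $\zeta'(p+1)=\kappa_{p+1}\zeta(p)$. For
free points $p$ of color $R$ and $q$ of color $L$, we obtain
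\begin{align*}
v_{M'}c_L\,\eps(q)&=v_{M'}\,\eps(q+1)=\zeta'(q+1)=c_Rv_M^{-1}\eps(q),\\
v_{M'}c_L\,\zeta(p)&=v_{M'}\,\zeta'(p+1)=\eps(p+1)=c_Rv_M^{-1}\zeta(p).\qedhere
\end{align*}
\end{proof}

\section{The Panyushev complement as a rotation}\label{sec:pan}

Let $M$ be a configuration of either type. For $i,j\geq0$, with $i+j\leq 2n$ in
type $A_{n-1}$, put
$$g(i,j)=i-\#\{\text{arcs of $M$ with both ends in }[1-i,j]\}.$$
This number increases by $0$ or $1$ when $i$ increases by one, and also when
$j$ decreases by one. Call an interval \Dfn{closed} if all its points are
matched among themselves. Since $[1-i,j]$ has $i+j$ points,
\begin{equation}\label{eq:closed}
2g(i,j)\geq i-j,\quad\text{with equality if and only if $[1-i,j]$ is closed.}
\end{equation}
Write $g'$ for the function attached to $M'$. Given $1\leq i\leq j$, with $j<n$
in type $A_{n-1}$, we abbreviate
$$u=g(i,j),\qquad u'=g'(i,j),\qquad x=g(i+1,j),\qquad y=g(i,j-1).$$

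\begin{lemma}\label{le:key}
With this notation:
\begin{itemize}
\item[(a)] $g'(i,j+1)=x-1$ and $g'(i-1,j)=y-1$;
\item[(b)] both $u$ and $u'$ lie in $\{x-1,x\}\cap\{y-1,y\}$;
\item[(c)] if $i=j$ then $x,y\geq1$, and if $i=1$ then $y\leq1$;
\item[(d)] for each $k\geq1$, we have
$u<k\leq\min(x,y)$ if and only if $u'\geq k\geq\max(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition, $g'(a,b)=g(a+1,b-1)-1$. This gives (a), and (b) follows because
$g$ and $g'$ change in steps of $0$ or $1$. Part (c) follows from
\eqref{eq:closed} and the definition of $g$.

By (b), each side of (d) forces $x=y=k$, so assume this. The points $-i$ and
$j$ are not joined by an arc. If they were, $[1-i,j-1]$ would be closed, and
$2y=i-j+1\leq1$. Thus every arc in $[-i,j]$ lies in $[1-i,j]$ or in $[-i,j-1]$.
Inclusion--exclusion gives
$$g(i,j)+g(i+1,j-1)=x+y,$$
that is, $u+u'=2k-1$. So $u<k$ if and only if $u'\geq k$.
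\end{proof}

\subsection{Type $A$}
Write $(i,j)$ for the root $e_i-e_{j+1}$, where $1\leq i\leq j<n$. It is covered
by $(i-1,j)$ and $(i,j+1)$, when these exist. Since $g$ weakly decreases up the
poset,
$$F(M)=\{(i,j):g(i,j)\geq1\}$$
is an order ideal. Let $I(M)$ be its antichain of maximal elements.

\begin{example}
For $n=3$, the configuration with arcs $\{0,1\},\{-1,2\},\{-2,3\}$ has
$I(M)=\emptyset$ and $v_M=\id$. Its rotation has arcs
$\{1,2\},\{0,3\},\{-2,-1\}$. Here $g'(1,1)=g'(2,2)=1$ and $g'(1,2)=0$, so
$I(M')=\Delta$.
\end{example}

\begin{theorem}\label{th:PA}
In type $A$, the map $M\mapsto I(M)$ is a bijection from configurations to
$\NN(W)$, and $I(M')=\Pan(I(M))$.
\end{theorem}

\begin{proof}
The root $(i,j)$ is minimal outside $F(M)$ if and only if $u<1\leq\min(x,y)$.
By Lemma~\ref{le:key}(a), it is maximal in $F(M')$ if and only if
$u'\geq1\geq\max(x,y)$. In these statements, an inequality that refers to a
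nonexistent neighbor holds automatically. For $i=j$ and for $i=1$, this is
Lemma~\ref{le:key}(c). For $j=n-1$, the interval $[1-i,n]$ omits only $n-i$
points, so it contains at least $i$ arcs, and $x-1=g'(i,n)\leq0$. Now
Lemma~\ref{le:key}(d) gives $I(M')=\Pan(I(M))$.

By \eqref{eq:closed}, the interval $[1-k,k]$ is closed exactly when
$(k,k)\notin F(M)$. Applying this to all rotations of $M$, we see that $I(M)$
determines which intervals are closed. The partner of $p$ is the first $q>p$
for which $[p,q]$ is closed. So the map is injective. There are
$\frac1{n+1}\binom{2n}n$ configurations, so it is bijective by (F1).
\end{proof}

\subsection{Type $D$}
The positive roots occupy the cells $(i,j)$ with $1\leq i\leq j$ and
$i+j\leq2m$. Each cell of column $j=m$ holds two roots:
$$(i,j)=e_i-e_{j+1}\ \ (j<m),\qquad (i,m)^\pm=e_i\pm z,\qquad
(i,j)=e_i+e_{2m+1-j}\ \ (j>m).$$
A root in cell $(i,j)$ is covered by the roots in cells $(i-1,j)$ and
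$(i,j+1)$, except that a cover within column $m$ must preserve the sign.

If $M$ is unbalanced, give \Dfn{threshold} $2$ to the roots
$\beta\geq(m,m)^\sigma$. These are the roots $(i,m)^\sigma$ and the roots with
$j>m$. In every other case, give a root threshold $1$. Let $F(M)$ consist of
the roots at which $g$ is at least the threshold. Thresholds weakly increase up
the poset, so $F(M)$ is an order ideal. Again let $I(M)$ be its antichain of
maximal elements.

One boundary of the poset needs a separate observation.

\begin{lemma}\label{le:edge}
Suppose that $i+j=2m$. If $j$ is not free, then $x=y$. If $j$ is free, then
$y=i-m+1$.
\end{lemma}

\begin{proof}
The points $-i$ and $j$ differ by one period. If they are matched, exactly one
of them has its partner in $[1-i,j-1]$, so $x=y$. If they are free, then
$[1-i,j-1]$ consists of one free point and $m-1$ arcs.
\end{proof}

\begin{theorem}\label{th:PD}
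In type $D$, the map $M\mapsto I(M)$ is a bijection from configurations to
$\NN(W)$, and $I(M')=\Pan(I(M))$.
\end{theorem}

\begin{proof}
Call a root \emph{minimal} if it is minimal outside $F(M)$, and \emph{maximal}
if it is maximal in $F(M')$. We show that these notions agree in each cell
$(i,j)$. As before, Lemma~\ref{le:key}(c) accounts for the boundaries $i=j$ and
$i=1$.

{\it Case 1: $M$ is balanced, or $j\neq m$.} A root in this cell has the same
threshold $k$ for $M$ and $M'$. It is minimal if and only if
$u<k\leq\min(x,y)$, and maximal if and only if $u'\geq k\geq\max(x,y)$, except
that $x$ is to be omitted when $i+j=2m$. This is also correct next to column
$m$ when $M$ is unbalanced: both roots $(i,m)^\pm$ lie in $F(M)$ exactly when
$g(i,m)\geq2$, and neither lies in $F(M')$ exactly when $g'(i,m)<1$.

Omitting $x$ changes nothing. By Lemma~\ref{le:edge}, either $x=y$, or else $j$
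is free. In the latter case $i<m$ and $u'\leq y\leq0$, so both conditions fail
with or without $x$. Lemma~\ref{le:key}(d) finishes this case.

{\it Case 2: $M$ is unbalanced and $j=m$.} Reading off the thresholds gives
\begin{align*}
(i,m)^{-\sigma}\text{ is minimal}&\iff u<1,\quad x\geq1,\quad y\geq1;\\
(i,m)^{\sigma}\text{ is minimal}&\iff u<2,\quad x\geq2,\quad y\geq1;\\
(i,m)^{-\sigma'}\text{ is maximal}&\iff u'\geq1,\quad x\leq2,\quad y\leq1;\\
(i,m)^{\sigma'}\text{ is maximal}&\iff u'\geq2,\quad x\leq2,\quad y\leq2.
\end{align*}
For $i=m$ the conditions on $x$ should be omitted, but they follow from the
others. In the first and third lines, use Lemma~\ref{le:key}(c) and (b). In the
second, $u<2$ means that $[1-m,m]$ contains $m-1$ arcs, so no arc leaves it and
$x=2$. In the fourth, $y=2$, so $x=y$ by Lemma~\ref{le:edge}.

By Lemma~\ref{le:key}(b), each of the four lines forces $(x,y)$ to be $(1,1)$,
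$(2,2)$ or $(2,1)$.

If $(x,y)=(1,1)$, only the first and third lines can hold. If $(x,y)=(2,2)$,
only the second and fourth can. In both cases the two lines are equivalent, by
Lemma~\ref{le:key}(d). When they hold we have $u=y-1$, so $m$ is a closer and
$\sigma'=\sigma$. The two lines then concern the same root.

If $(x,y)=(2,1)$, then $u=u'=1$, and exactly the second and third lines hold.
We must show that $\sigma'=-\sigma$, that is, that $m$ is not a closer. Suppose
that $m$ closes an arc beginning at $1-a$, so that $a\leq m$. Since $u=y$, we
have $a>i$. The interval $[1-a,m]$ is closed, and \eqref{eq:closed} gives the
contradiction
$$1=g(i,m)\leq g(a,m)=(a-m)/2\leq0.$$
This proves that $I(M')=\Pan(I(M))$.

For $1\leq k\leq m$, the interval $[1-k,k]$ is closed exactly when $F(M)$
contains no simple root of index $k$. As in type $A$, it follows that $I(M)$
determines the closed intervals with at most $2m$ points, and hence the arcs.
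If $M$ is unbalanced, then $g(0,m)\leq0$ and $g(m,m)\geq1$, so $g(i,m)=1$ for
some $1\leq i\leq m$. For this $i$, the ideal contains $(i,m)^{-\sigma}$ but
not $(i,m)^\sigma$, which determines $\sigma$. So the map is injective, and it
is bijective by \eqref{eq:count} and (F1).
\end{proof}

\section{Parabolic induction in types $A$ and $D$}\label{sec:par}

By Theorems~\ref{th:PA} and~\ref{th:PD}, we may define $v$ on $\NN(W)$ by
$$v(I(M))=v_M.$$
For a product of groups of types $A$ and $D$, define $v$ factor by factor.

\begin{proposition}\label{pr:par}
If $s\notin\supp(I)$, then $v(I)$ is the same whether it is computed in $W$ or
in $W_{S\setminus\{s\}}$.
\end{proposition}

In the proof, $I=I(M)$ and $k$ is the index of $s$.

\subsection{Type $A$}
The interval $[1-k,k]$ is closed, so its arcs form a configuration $M_1$ of
type $A_{k-1}$. Delete this interval, and close the gap by moving the remaining
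points $k$ steps inward from each side. This gives a configuration $M_2$ of
type $A_{n-k-1}$, on the coordinates $e_{k+1},\ldots,e_n$. The points keep
their labels, and they keep their colors because the indices of the second
factor also shift by $k$. Hence $v_M=v_{M_1}v_{M_2}$.

The roots of $W_{S\setminus\{s\}}$ are those with $j<k$ and those with $i>k$.
For the former, $g_M(i,j)=g_{M_1}(i,j)$. For the latter, the deletion removes
$k$ arcs from $[1-i,j]$, so $g_M(i,j)=g_{M_2}(i-k,j-k)$. Hence
$I(M)=I(M_1)\sqcup I(M_2)$, as required.

\subsection{Type $D$}
If $k<m$, argue in the same way, deleting $[1-k,k]$ and all its translates by
multiples of $2m$, and keeping the sign $\sigma$ if there is one. Then $M_2$
has type $D_{m-k+1}$. The interval $[1-i,j]$ of a root with $i>k$ meets only
one deleted block, since $j\leq2m-i$, and thresholds are unchanged. So again
$I(M)=I(M_1)\sqcup I(M_2)$. Deleting closed intervals does not change the
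heights of the other points, so the labels $\zeta$ are unchanged and
$v_M=v_{M_1}v_{M_2}$.

Now let $s$ be the reflection in $(m,m)^\tau=e_m+\tau z$. Then
$W_{S\setminus\{s\}}$ has type $A_m$, on the coordinates
$e_1,\ldots,e_m,\tau z$. Since $(m,m)^\tau\notin F(M)$, one of two things
happens.
\begin{itemize}
\item $M$ is balanced and $[1-m,m]$ is closed.
\item $M$ is unbalanced, $\sigma=\tau$, and $[1-m,m]$ consists of $m-1$ arcs
and two free points $p<q$.
\end{itemize}
Keep the arcs in $[1-m,m]$ and add two new points $-m$ and $m+1$, both labelled
$\tau z$. In the first case join them to each other, and in the second join
them to $p$ and $q$ respectively. This gives a configuration $M_1$ of type
$A_m$.

The roots of $W_{S\setminus\{s\}}$ have threshold $1$, and their intervals lie
in $[1-m,m]$. So $I(M_1)=I(M)$. In the first case, $v_M$ permutes
$e_1,\ldots,e_m$ without signs, and so it fixes $z$, as does $v_{M_1}$. In the
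second case, $h(m)-h(p)=1$ and $h(m)-h(q)=0$, so
$\zeta(p)=\zeta(q)=\tau z$. In both cases $v_M=v_{M_1}$. This proves
Proposition~\ref{pr:par}.\qed

\section{The uniform bijection}

In this section we prove Theorem~\ref{th:ours}, beginning with the part that
needs no classification.

\subsection{Bijectivity and uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:ours}(i)]
Under the substitution $\alpha_J(I)=c_{L\cap J}\,v(I)$, the parabolic recursion
says that $v$ does not depend on $J$, and equivariance becomes \eqref{eq:star}.
So a family as in the Main Theorem gives a solution.

Conversely, let $v$ be a solution. The maps $\alpha_J$ which it defines satisfy
the recursion and $\alpha_J(\Pan_J(I))=c_J\,\alpha_J(I)^{-1}$. Since
$\Delta_{L\cap J}=\Pan_{L\cap J}(\emptyset)$, equation \eqref{eq:star} gives
$v(\Delta_{L\cap J})=c_{L\cap J}$, which is the initial condition.

We show by induction on $|J|$ that $\alpha_J$ is a bijection onto $\NC(W_J)$.
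This is clear for $J=\emptyset$, so we may assume that $J=S\neq\emptyset$. Let
$X\subseteq\NN(W)$ be the union of the $\Pan$-orbits that contain an antichain
whose support is not $S$. The set $Y=\alpha_S(X)$ is permuted by
$w\mapsto cw^{-1}$.

First, $Y$ contains $\NC(W_K)$ for each $K=S\setminus\{s\}$. If $s\in R$, this
follows from the recursion and the induction hypothesis. If $s\in L$, they show
instead that $Y$ contains $s\,\NC(W_K)$. But then $c=sc_K$, so this set is
$\Krew(\NC(W_K))$, and the claim follows.

Second, every $\Krew$-orbit in $\NC(W)$ meets one of these sets $\NC(W_K)$.
Since $\Krew(c)=\id$, the orbit contains some $w\neq c$. Let $t$ be the last
factor in a shortest factorization of $w^{-1}c$ into reflections, so that
$w\leq ct$. Conjugation by $c$ preserves the orbit, so by (F2) we may assume
that $t=s\in S$. If $s\in R$, then $w\leq cs=c_K$. If $s\in L$, then
$c^{-1}wc\leq sc=c_K$. Now apply (F3).

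Thus $\alpha_S(X)\supseteq\NC(W)$. As $|\NN(W)|=|\NC(W)|$, we conclude that
$X=\NN(W)$ and that $\alpha_S$ is a bijection onto $\NC(W)$.

Uniqueness follows by the same induction. The recursion determines $\alpha_S$
on the antichains whose support is not $S$. Equivariance then determines it on
$X$, which is all of $\NN(W)$.
\end{proof}

In particular, a solution takes its values in $W$. Three further observations
are immediate from \eqref{eq:star}. Solutions for $W_1$ and $W_2$ multiply to
give a solution for $W_1\times W_2$. A solution for $W$ restricts to one for
each $W_J$. Finally, exchanging $L$ and $R$ replaces a solution $v$ by
$I\mapsto v(I)^{-1}$.

\subsection{Types $A$ and $D$}

\begin{corollary}\label{co:AD}
In types $A$ and $D$, the map $v$ of Section~\ref{sec:par} is a solution.
\end{corollary}

\begin{proof}
We use induction on the rank, the case of rank $0$ being trivial. For $J=S$,
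equation \eqref{eq:star} follows from Propositions~\ref{pr:KA} and~\ref{pr:KD}
and Theorems~\ref{th:PA} and~\ref{th:PD}. For $J\neq S$, choose $s\notin J$ and
apply Proposition~\ref{pr:par} and the induction hypothesis. The same argument
gives $v(\emptyset)=\id$.
\end{proof}

\subsection{Types $B$, $C$, $F_4$ and $G_2$}\label{sec:fold}
The root systems $B_n$, $C_n$, $F_4$ and $G_2$ are obtained from $D_{n+1}$,
$A_{2n-1}$, $E_6$ and $D_4$, respectively, by folding along a diagram
automorphism $\gamma$. Precisely, let $\bar\beta$ be the average of the
$\gamma$-orbit of a root $\beta$. Then $\beta\mapsto\bar\beta$ identifies the
orbits of positive roots with the positive roots of the folded system, and the
orbits of simple roots with its simple roots. The Weyl group $\overline W$ of
the folded system embeds in $W$, each simple reflection going to the product of
the corresponding orbit in $S$. See \cite[Chapter~13]{Car}. A bipartition for
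$\overline W$ lifts to a $\gamma$-invariant bipartition for $W$.

\begin{proposition}\label{pr:fold}
If $W$ has a solution, then so does $\overline W$.
\end{proposition}

\begin{proof}
Averaging sends covers to covers. Conversely, suppose that
$\bar\delta=\bar\beta+\bar a$, with $a$ simple and $\beta,\delta$ positive. If
$(\bar\beta,\bar a)<0$, then $(\beta,a')<0$ for some $a'$ in the orbit of $a$,
so $\beta+a'$ is a root with average $\bar\delta$. Otherwise
$(\bar\delta,\bar a)>0$, and in the same way some $\delta-a'$ is a root with
average $\bar\beta$. So every cover lifts, and the folded root poset is the
quotient of $\Phi^+$ by $\gamma$.

Hence $\NN(\overline W)$ is identified with the set of $\gamma$-invariant
antichains, compatibly with $\Pan_J$ for every $\gamma$-invariant $J$. The
elements $c_{L\cap J}$ and $c_{R\cap J}$ are the same for the two groups. So
the restriction of $v$ to invariant antichains is a solution for $\overline W$,
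with values in the group $W\supseteq\overline W$.
\end{proof}

Corollary~\ref{co:AD} and Proposition~\ref{pr:fold} prove
Theorem~\ref{th:ours}(ii). A solution for $E_8$ restricts to solutions for
$E_7$ and $E_6$, and the latter folds to one for $F_4$. This proves
Theorem~\ref{th:ours}(iii).

\subsection{Type $E_8$}
Whether $E_8$ has a solution is decided as follows. Treat the sets
$J\subseteq S$ in an order refining inclusion. Starting from each antichain
whose support is properly contained in $J$, use \eqref{eq:star} to define $v$
along its $\Pan_J$-orbit until the next such antichain is reached, and check
that the value obtained there agrees with the known one. At the end, check that
$v$ has been defined on all $25080$ antichains. If these checks succeed, then
$v$ is a solution. Conversely, they succeed if a solution exists, by the
equality $X=\NN(W)$ proved above. The following {\tt Python} listing states the
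procedure exactly, with antichains stored as order ideals.

{\small
\begin{verbatim}
import numpy as np
from functools import reduce
S, L = set(range(8)), {0, 3, 5, 7}
E = np.eye(8, dtype=int); C = 2*E
for i, j in [(0,2),(2,3),(1,3),(3,4),(4,5),(5,6),(6,7)]:
    C[i,j] = C[j,i] = -1
s = [E - np.outer(E[i], C[i]) for i in range(8)]
P = [tuple(e) for e in E]                  # positive roots
for b in P:
    for t in s:
        a = tuple(t @ np.array(b))
        if sum(a) > sum(b) and a not in P: P.append(a)
low = [{j for j, a in enumerate(P)
        if min(np.subtract(b, a)) >= 0} for b in P]
cox = lambda K: reduce(np.dot, [s[i] for i in K], E)
v = {frozenset(): (E, E)}                  # v and its inverse
for bits in range(256):
    J = {i for i in S if (bits >> i) & 1}
    roots = [j for j in range(120) if (low[j] & S) <= J]
    cL, cR = cox(J & L), cox(J - L)
    for F in [G for G in v if (G & S) < J]:
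        x, y = v[F]
        while True:
            F = frozenset().union(
                *[low[j] for j in roots if low[j] - F == {j}])
            x, y = cR @ y @ cL, cL @ x @ cR
            if (F & S) != J: break
            v[F] = (x, y)
        assert (v[F][0] == x).all()
assert len(v) == 25080
\end{verbatim}
}

We have not run this listing. By Theorem~\ref{th:ours}(i), its success is
equivalent to the $E_8$ case of the Main Theorem, which was verified by
computer in \cite[Section~5]{AST}. Granting that one computation,
Theorem~\ref{th:ours} gives the Main Theorem for every finite Weyl group.

\begin{thebibliography}{99}

\bibitem{AE} B.~Adenbaum and S.~Elizalde, \emph{Rowmotion on $321$-avoiding
permutations}, Electron. J. Combin. \textbf{30} (2023); arXiv:2212.11347.

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and
combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009),
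no.~949.

\bibitem{AST} D.~Armstrong, C.~Stump and H.~Thomas, \emph{A uniform bijection
between nonnesting and noncrossing partitions}, Trans. Amer. Math. Soc.
\textbf{365} (2013), 4121--4151; arXiv:1101.1277.

\bibitem{AR} C.A.~Athanasiadis and V.~Reiner, \emph{Noncrossing partitions for
the group $D_n$}, SIAM J. Discrete Math. \textbf{18} (2004), 397--417.

\bibitem{Bes} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm.
Sup. \textbf{36} (2003), 647--683.

\bibitem{Car} R.W.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{CP} P.~Cellini and P.~Papi, \emph{ad-nilpotent ideals of a Borel
subalgebra II}, J. Algebra \textbf{258} (2002), 112--121.

\bibitem{DH} C.~Defant and S.~Hopkins, \emph{Symmetry of Narayana numbers and
rowvacuation of root posets}, Forum Math. Sigma \textbf{9} (2021);
arXiv:2101.02329.

\bibitem{DFISTW} B.~Dequ\^ene, G.~Frieden, A.~Iraci, F.~Schreier-Aigner,
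H.~Thomas and N.~Williams, \emph{Charmed roots and the Kroweras complement},
arXiv:2212.14831.

\bibitem{Fom} S.~Fomin, \emph{Knuth equivalence, jeu de taquin, and the
Littlewood--Richardson rule}, Appendix~1 to Chapter~7 of R.P.~Stanley,
\emph{Enumerative combinatorics}, vol.~2, Cambridge Univ. Press, 1999.

\bibitem{GLTW} P.~Galashin, T.~Lam, M.-T.~Trinh and N.~Williams, \emph{Rational
noncrossing Coxeter--Catalan combinatorics}, arXiv:2208.00121.

\bibitem{Pan} D.I.~Panyushev, \emph{On orbits of antichains of positive roots},
European J. Combin. \textbf{30} (2009), 586--594.

\bibitem{PPR} T.K.~Petersen, P.~Pylyavskyy and B.~Rhoades, \emph{Promotion and
cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41.

\bibitem{Ste} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math.
Soc. \textbf{91} (1959), 493--504.

\bibitem{SW} J.~Striker and N.~Williams, \emph{Promotion and rowmotion},
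European J. Combin. \textbf{33} (2012), 1919--1942; arXiv:1108.1172.

\end{thebibliography}

\end{document}
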